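\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{\mathcal{L}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A short proof of the convergence rate\\ for batched broken random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{broken random sample} consists of $M$ i.i.d.\ pairs $(X_i,Y_i)$ whose pairing has been
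lost. Bi, Schmitzer and Stier (2026) showed that, given $N$ independent such batches, a parametric
pseudo-likelihood estimator of the joint density converges at the rate $N^{-1/2}$, uniformly in
large $M$. We give a short proof of their theorem. It uses only increments of the loss, and it
needs no combinatorial moment estimates, no Orlicz norms and no concentration of gradients. Under
the same hypotheses it gives a stronger conclusion: an error of size $t$ has probability at most
$C_1\exp(-C_2t^2N)$, for every $t>0$.
\end{abstract}

\section{Introduction}
\subsection{Problem statement and related work}

\paragraph{Problem statement.}
Consider i.i.d.\ pairs $(X_i^k,Y_i^k)$, $1\le i\le M$, $1\le k\le N$, with an unknown law $\pi$ on
a product $\mathbb{X}\times\mathbb{Y}$ of measurable spaces. Of the $k$-th \emph{batch}, only the
two multisets $\{X_1^k,\dots,X_M^k\}$ and $\{Y_1^k,\dots,Y_M^k\}$ are recorded. This happens, for
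example, when indistinguishable particles are imaged at two successive times. The aim is to
estimate $\pi$ with an accuracy that does not deteriorate as $M$ grows.

The case of one batch goes back to \cite{DFG}; see \cite{BaiHsing,JWX} for the limits of inference
in that case. For many batches, a non-parametric estimator was studied in \cite{BBSSS}. Bi,
Schmitzer and Stier \cite{BSS} then introduced a parametric estimator and proved a rate that is
uniform in $M$. This is the theorem we reprove, and we know of no proof other than theirs.

\paragraph{The earlier proof.}
In \cite{BSS} the loss is split into three terms. Each term is estimated at a fixed parameter and
as a $\psi_1$-process, the hardest one by expanding all its moments and counting strings of
indices. Bernstein's inequality and a Dudley-type tail bound then show that the loss is uniformly
within order $N^{-1/2}$ of its mean. On its own this locates the minimiser only to order
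$N^{-1/4}$, so the six estimates are repeated for the gradient of the loss.

\paragraph{The present proof and its sources.}
We bound one exponential moment, that of an increment of the loss. It shows that the loss
fluctuates by order $sN^{-1/2}$ within distance $s$ of the population minimiser. The expected loss
gains order $s^2$ at that distance, and comparing the two gives the theorem.

The individual techniques are known. From \cite{BSS} we keep the idea of splitting off the linear
term of the logarithm, and the compactness and convexity argument for the expected loss. The
off-diagonal linear term is a bounded degenerate U-statistic, for which exponential bounds are
classical \cite{AG,GLZ}. We prove the bound we need in a few lines, using Bourgain's decoupling and
a Gaussian linearisation as in the proof of the Hanson--Wright inequality in \cite{RV}. Chaining by
H\"older's inequality is taken from \cite[Lemma 5.1]{GS}. The final comparison on shells is the
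usual peeling argument for M-estimators \cite[Theorem 3.2.5]{vdVW}. We prove all of these steps
below; the only concentration result we quote is Hoeffding's lemma.

\subsection{Outline}
Section~\ref{sec:results} gives the setting and the statements. Section~\ref{sec:prelim} contains
the general bounds on exponential moments, and Section~\ref{sec:proof} applies them to the
pseudo-likelihood.

\subsection{Problem description and main results}\label{sec:results}
The setting is that of \cite{BSS}. As in the proofs there, $M\ge2$ throughout. We write
$\norm{\cdot}$ for the Euclidean norm.

\begin{assumption}
The marginals $\mu,\nu$ of $\pi$ are known, and $\pi$ has a density $p^*$ with respect to
$\mu\otimes\nu$.
\end{assumption}

\begin{definition}\label{def:class}
Fix a non-empty bounded open set $\Theta\subset\R^d$ of diameter $D$ and positive constants
$U,\lip,\lip'$. The candidates are measurable functions
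$p^\theta:\mathbb{X}\times\mathbb{Y}\to[0,U]$, $\theta\in\bar\Theta$, such that for all $x,y$:
\begin{enumerate}
\item The map $\theta\mapsto p^\theta(x,y)$ is $\lip$-Lipschitz on $\bar\Theta$ and $C^2$ on
$\Theta$, with second directional derivatives bounded by $\lip'$.
\item $\int p^\theta(x',y)\diff\mu(x')=\int p^\theta(x,y')\diff\nu(y')=1$ for every
$\theta\in\Theta$.
\end{enumerate}
\end{definition}

The second property extends to $\bar\Theta$ by continuity, and it forces $U\ge1$. The true density
$p^*$ need not be a candidate. With $q^\theta:=p^\theta-1$, the loss of \cite{BSS} and its mean are
\[
f_M^N(\theta):=-\frac1N\sum_{k=1}^N\sum_{i,j=1}^M
\log\Big(1+\frac{q^\theta(X_i^k,Y_j^k)}{M}\Big),
\qquad f_M(\theta):=\E f_M^N(\theta).
\]
The estimator $\theta_M^N$ is any measurable choice of a minimiser of $f_M^N$ over $\bar\Theta$.
It does not require the pairing, since $f_M^N$ depends only on the recorded multisets.

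We prove all three results of \cite[Section 1.3]{BSS}. The first identifies the limit of $f_M$.

\begin{theorem}\label{thm:mean}
Uniformly on $\bar\Theta$ we have $f_M=f_\infty+O(M^{-1})$, where
\[
f_\infty(\theta):=\frac12\int(q^\theta)^2\diff(\mu\otimes\nu)-\int q^\theta\diff\pi .
\]
Both functions are $C^2$ on $\Theta$, and $\nabla^2f_M=\nabla^2f_\infty+O(M^{-1})$ uniformly there.
\end{theorem}

For $p^*\in L^2(\mu\otimes\nu)$, expanding the squares gives the expression used in \cite{BSS},
\[
f_\infty(\theta)=\tfrac12\big(\norm{p^\theta-p^*}_{L^2(\mu\otimes\nu)}^2
-\norm{p^*}_{L^2(\mu\otimes\nu)}^2+1\big).
\]
The second result bounds the fluctuation of the loss. Let $\mathcal N(\varepsilon)$ be the least
number of closed $\varepsilon$-balls with centres in $\Theta$ that cover $\Theta$, and put
$J:=\int_0^D\log(1+\mathcal N(\varepsilon))\diff\varepsilon$.

\begin{theorem}\label{thm:loss}
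With $c=1/80$, for all $t>0$,
\[
\Pb\Big(\sup_{\theta\in\Theta}\abs{f_M^N(\theta)-f_M(\theta)}\ge2t\Big)
\le2\exp\Big(-c\min\Big\{\frac{t^2N}{U^4},\frac{tN}{U}\Big\}\Big)
+3\exp\Big(\frac JD-\frac{ct\sqrt N}{D\lip U}\Big).
\]
\end{theorem}

The third result, on the estimator, is the main theorem.

\begin{assumption}\label{ass:curv}
The function $f_\infty$ has a unique minimiser $\theta_\infty$ over $\bar\Theta$, which lies in
$\Theta$. For some $\tau,r>0$, all eigenvalues of $\nabla^2f_\infty(\theta)$ exceed $\tau$ whenever
$\theta\in\Theta$ and $\norm{\theta-\theta_\infty}\le r$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:curv} there are $M_0\in\mathbb N$ and $C>0$ with the following property.
For every $M\ge M_0$, the function $f_M$ has a unique minimiser $\theta_M$ over $\bar\Theta$, and
\[
\Pb\big(\norm{\theta_M^N-\theta_M}\ge t\big)\le(16^d+1)\exp(-Ct^2N)
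\qquad\text{for all }N\ge1,\ t>0.
\]
\end{theorem}

\begin{remark}[Comparison with \cite{BSS}]
The main theorem of \cite{BSS} gives the bound $C_1\exp(-C_2\min\{t^2N,t\sqrt N\})$ for $t$ below
a threshold $t_0$. Theorem~\ref{thm:main} implies this, and removes both the threshold and the term
$t\sqrt N$. Theorem~\ref{thm:loss} appears in \cite{BSS} with $6t$ in place of $2t$, both
prefactors equal to $6$, and an unspecified absolute constant $c$. We do not use it to prove
Theorem~\ref{thm:main}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lem:hoeffding}
If $R$ is a random variable with $\abs R\le b$, then
$\E e^{\lambda(R-\E R)}\le e^{\lambda^2b^2/2}$ for all $\lambda\in\R$.
\end{lemma}

The uniformity in $M$ comes from the next lemma.

\begin{lemma}[One batch]\label{lem:batch}
Let $(X_i,Y_i)_{i=1}^M$ be i.i.d.\ with law $\pi$. Let $h$ be measurable with $\abs h\le a$ and
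$\int h(x',y)\diff\mu(x')=\int h(x,y')\diff\nu(y')=0$ for all $x,y$, and put
\[
S(h):=\frac1M\sum_{i\ne j}h(X_i,Y_j).
\]
Then every random variable $R$ with $\abs R\le b$ satisfies
\[
\E e^{\lambda(R-\E R-S(h))}\le e^{\lambda^2(b^2+16a^2)}
\qquad\text{whenever }8\abs\lambda a\le1 .
\]
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:S}
\E e^{S(h)}\le e^{8a^2}\qquad\text{if }a\le1/4.
\end{equation}
Indeed, the claim then follows from the Cauchy--Schwarz inequality, with \eqref{eq:S} applied to
$-2\lambda h$ and Lemma~\ref{lem:hoeffding} applied at $2\lambda$.

For $i\ne j$, one quarter of all sets $I\subset\{1,\dots,M\}$ contain $i$ but not $j$. Hence $S(h)$
is the average over $I$ of
\[
S_I:=\sum_{j\notin I}g(Y_j),\qquad\text{where}\quad g(y):=\frac4M\sum_{i\in I}h(X_i,y).
\]
By convexity it suffices to bound $\E e^{S_I}$ for a fixed $I$. Let $m=\abs I$ and $n=M-m$. The
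variables $(Y_j)_{j\notin I}$ are i.i.d.\ with law $\nu$ and independent of $(X_i)_{i\in I}$, and
$\int g\diff\nu=0$. We use the standard inequality $e^u\le u+e^{u^2}$, which is clear for $u\ge1$
and follows from $e^u\le1+u+u^2$ for $u\le1$. Together with Jensen's inequality it gives
\[
\E e^{S_I}=\E\Big(\int e^{g}\diff\nu\Big)^n
\le\E\Big(\int e^{g^2}\diff\nu\Big)^n
\le\int\E e^{ng(y)^2}\diff\nu(y).
\]
For fixed $y$, the variable $g(y)$ is a sum of $m$ independent centred terms bounded by $4a/M$. Let
$\gamma$ be an independent standard Gaussian variable. By Lemma~\ref{lem:hoeffding}, applied
conditionally on $\gamma$, and by $mn\le M^2/4$,
\[
\E e^{ng(y)^2}=\E e^{\sqrt{2n}\,\gamma g(y)}
\le\E e^{16mna^2\gamma^2/M^2}
\le\E e^{4a^2\gamma^2}=(1-8a^2)^{-1/2}.
\]
Since $(1-z)^{-1/2}\le e^z$ for $0\le z\le1/2$, this proves \eqref{eq:S}.
\end{proof}

\begin{lemma}[Chaining, after {\cite[Lemma 5.1]{GS}}]\label{lem:chain}
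Let $K,s>0$, and let $Z$ be a process with continuous paths on $T\subset\R^d$ such that
\begin{equation}\label{eq:incr}
\E e^{\lambda(Z(\theta)-Z(\theta'))}\le e^{N\lambda^2K^2\norm{\theta-\theta'}^2}
\qquad\text{whenever }\abs\lambda K\norm{\theta-\theta'}\le1.
\end{equation}
Let $T_0=\{\theta_0\},T_1,T_2,\dots$ be finite subsets of $T$ such that, for each $n\ge0$, every
point of $T$ is within distance $2^{-n}s$ of $T_n$. Put $H:=\sum_{n\ge1}2^{-n}\log\abs{T_n}$. Then
\[
\E\sup_{\theta\in T}e^{\lambda(Z(\theta)-Z(\theta_0))}\le e^{H+4N\lambda^2K^2s^2}
\qquad\text{whenever }2\abs\lambda Ks\le1.
\]
\end{lemma}

\begin{proof}
For $n\ge1$, give each $v\in T_n$ a parent $v^-\in T_{n-1}$ with $\norm{v-v^-}\le2^{1-n}s$, and set
$W_n:=\max_{v\in T_n}e^{2^n\lambda(Z(v)-Z(v^-))}$. By \eqref{eq:incr},
$\E W_n\le\abs{T_n}e^{4N\lambda^2K^2s^2}$. Following parents back to $\theta_0$ and using H\"older's
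inequality, with $\sum_{n=1}^m2^{-n}\le1$, we get
\[
\E\max_{v\in T_m}e^{\lambda(Z(v)-Z(\theta_0))}
\le\E\prod_{n=1}^mW_n^{2^{-n}}
\le\prod_{n=1}^m(\E W_n)^{2^{-n}}
\le e^{H+4N\lambda^2K^2s^2}.
\]
Let $m\to\infty$, using the continuity of $Z$ and Fatou's lemma.
\end{proof}

\section{Non-asymptotic convergence results}\label{sec:proof}
\subsection{Mean and concentration of $f_M^N(\theta)$}

For $u\in[-1,U]$ define $\phi_M(u):=Mu-M^2\log(1+u/M)$. Then
\begin{equation}\label{eq:phi}
\phi_M(0)=0,\qquad\phi_M'(u)=\frac{u}{1+u/M},\qquad\phi_M''(u)=\frac1{(1+u/M)^2}.
\end{equation}
The loss of a single batch is
\begin{equation}\label{eq:split}
f_M^1(\theta)=R(\theta)-S(q^\theta),\qquad
R(\theta):=\frac1{M^2}\sum_{i,j=1}^M\phi_M\big(q^\theta(X_i,Y_j)\big)
-\frac1M\sum_{i=1}^Mq^\theta(X_i,Y_i).
\end{equation}
For $i\ne j$ the pair $(X_i,Y_j)$ has law $\mu\otimes\nu$, and $q^\theta$ integrates to zero in each
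variable. Thus $\E S(q^\theta)=0$ and $f_M(\theta)=\E R(\theta)$.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Put $\psi_M(u):=\phi_M(u)-u^2/2$. Taking the mean of $R(\theta)$ gives
\[
f_M(\theta)-f_\infty(\theta)=\int\psi_M(q^\theta)\diff(\mu\otimes\nu)
+\int\frac{\phi_M(q^\theta)}{M}\diff(\pi-\mu\otimes\nu).
\]
By \eqref{eq:phi}, $\psi_M(0)=\psi_M'(0)=0$ and $\psi_M''=O(M^{-1})$ on $[-1,U]$. Hence $\psi_M$
and $\phi_M/M$ are both $O(M^{-1})$ in $C^2[-1,U]$. By the chain rule and
Definition~\ref{def:class}, the two integrands are uniformly $O(M^{-1})$, and so are their first
two $\theta$-derivatives on $\Theta$. Dominated convergence allows us to differentiate twice under
the integral sign, here and in the definition of $f_\infty$, and shows that the derivatives are
continuous.
\end{proof}

From now on let
\[
Z:=N(f_M^N-f_M),\qquad K:=8U\lip .
\]
The process $Z$ has continuous paths on $\bar\Theta$. By \eqref{eq:split} it is a sum of $N$
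independent copies of $\theta\mapsto R(\theta)-\E R(\theta)-S(q^\theta)$.

\begin{lemma}\label{lem:incr}
The process $Z$ satisfies \eqref{eq:incr} on $\bar\Theta$.
\end{lemma}

\begin{proof}
Let $a:=\lip\norm{\theta-\theta'}$, so that $\abs{q^\theta-q^{\theta'}}\le a$. Since $M\ge2$, we
have $\abs{\phi_M'(u)}\le2\abs u\le2U$, and therefore $\abs{R(\theta)-R(\theta')}\le3Ua=:b$. Apply
Lemma~\ref{lem:batch} to $h=q^\theta-q^{\theta'}$ and $R=R(\theta)-R(\theta')$ in each batch, and
note that $8a\le8Ua=K\norm{\theta-\theta'}$ and $b^2+16a^2\le(8Ua)^2$.
\end{proof}

A reader interested only in the main theorem can now go to Section~\ref{sec:estimator}.

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Fix $\theta_0\in\Theta$. The probability in question is at most $P_1+P_2$, where
\[
P_1:=\Pb\big(\abs{Z(\theta_0)}\ge Nt\big),\qquad
P_2:=\Pb\Big(\sup_{\theta\in\Theta}\abs{Z(\theta)-Z(\theta_0)}\ge Nt\Big).
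\]
Since $\abs{\phi_M(u)}\le u^2$, Lemma~\ref{lem:batch} applies to $q^{\theta_0}$ and $R(\theta_0)$
with $a=U$ and $b=2U^2$. For $\lambda=\min\{t/(40U^4),1/(8U)\}$, Markov's inequality gives
\[
P_1\le2e^{20N\lambda^2U^4-\lambda Nt}\le2e^{-\lambda Nt/2},
\]
which is at most the first term of the claim.

Next use Lemma~\ref{lem:chain} with $T=\Theta$, $s=D$ and $\abs{T_n}=\mathcal N(2^{-n}D)$. As
$\mathcal N$ is non-increasing,
\[
H\le\frac2D\sum_{n\ge1}\int_{2^{-n-1}D}^{2^{-n}D}\log\mathcal N(\varepsilon)\diff\varepsilon
\le\frac{2J}D.
\]
Markov's inequality with $\lambda=\pm1/(2KD\sqrt N)$ gives
$P_2\le2\exp\big(2J/D+1-t\sqrt N/(16D\lip U)\big)$. The second term of the claim follows, since
$P_2\le\sqrt{P_2}$ and $\sqrt{2e}<3$.
\end{proof}

\subsection{Convergence of the estimator}\label{sec:estimator}
Derivatives in $\theta$ are needed only for the following deterministic fact.

\begin{lemma}[Quadratic growth]\label{lem:growth}
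Under Assumption~\ref{ass:curv} there are $M_0\in\mathbb N$ and $\kappa>0$ such that, for all
$M\ge M_0$, every minimiser $\theta_M$ of $f_M$ over $\bar\Theta$ satisfies
\[
f_M(\theta)-f_M(\theta_M)\ge\kappa\norm{\theta-\theta_M}^2\qquad\text{for all }\theta\in\bar\Theta.
\]
In particular, the minimiser is unique.
\end{lemma}

\begin{proof}
Let $B$ be the open ball of radius $r$ around $\theta_\infty$, with $r$ decreased so that
$B\subset\Theta$. By compactness, $f_\infty\ge f_\infty(\theta_\infty)+3\delta$ on
$\bar\Theta\setminus B$ for some $\delta>0$. By Theorem~\ref{thm:mean}, for all large $M$ we have
$\abs{f_M-f_\infty}\le\delta$ on $\bar\Theta$, and the eigenvalues of $\nabla^2f_M$ are at least
$\tau/2$ on $B$. The first property gives
\[
f_M(\theta)\ge f_M(\theta_\infty)+\delta\ge f_M(\theta_M)+\delta
\qquad\text{for }\theta\in\bar\Theta\setminus B.
\]
Hence $\theta_M\in B$ and $\nabla f_M(\theta_M)=0$. The second property and Taylor's formula give
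$f_M(\theta)-f_M(\theta_M)\ge\frac\tau4\norm{\theta-\theta_M}^2$ for $\theta\in B$. Take
$\kappa:=\min\{\tau/4,\delta/D^2\}$.
\end{proof}

\begin{theorem*}[Recollection of Theorem~\ref{thm:main}]
Under Assumption~\ref{ass:curv} there are $M_0$ and $C>0$ such that, for $M\ge M_0$, the minimiser
$\theta_M$ is unique and $\Pb(\norm{\theta_M^N-\theta_M}\ge t)\le(16^d+1)e^{-Ct^2N}$ for all
$N\ge1$ and $t>0$.
\end{theorem*}

\begin{proof}
Take $M_0$ and $\kappa$ from Lemma~\ref{lem:growth}, which also gives the uniqueness. Put
\[
\lambda:=\min\Big\{\frac1{4KD},\frac{\kappa}{32K^2}\Big\},\qquad C:=\frac{\lambda\kappa}2.
\]
These constants depend on neither $M$ nor $N$. Let $\rho:=\norm{\theta_M^N-\theta_M}$. From
$f_M^N(\theta_M^N)\le f_M^N(\theta_M)$ and Lemma~\ref{lem:growth} we get
\begin{equation}\label{eq:basic}
Z(\theta_M)-Z(\theta_M^N)\ge N\big(f_M(\theta_M^N)-f_M(\theta_M)\big)\ge N\kappa\rho^2.
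\end{equation}

For $0<s\le D$ let $T:=\{\theta\in\bar\Theta:\norm{\theta-\theta_M}\le2s\}$ and
$T_0:=\{\theta_M\}$. For $n\ge1$ let $T_n$ be a maximal subset of $T$ whose points are more than
$2^{-n}\cdot2s$ apart. Comparing volumes gives $\abs{T_n}\le(1+2^{n+1})^d\le2^{(n+2)d}$, so that
$e^H\le16^d$. Now use \eqref{eq:basic}, Markov's inequality and Lemma~\ref{lem:chain}, the last with
$-\lambda$ and $2s$ in place of $\lambda$ and $s$. This is allowed by Lemma~\ref{lem:incr} and
$4\lambda Ks\le1$, and it yields
\begin{align*}
\Pb(s\le\rho\le2s)
&\le e^{-\lambda N\kappa s^2}\,\E\sup_{\theta\in T}e^{\lambda(Z(\theta_M)-Z(\theta))}\\
&\le16^de^{-(\lambda\kappa-16\lambda^2K^2)s^2N}\le16^de^{-Cs^2N}.
\end{align*}
The resulting bound also holds for $s>D$, because $\rho\le D$.

Finally, let $P:=\Pb(\rho\ge t)$ and $x:=e^{-Ct^2N}$. Summing over $s=t,2t,3t,\dots$ gives
\[
P\le16^d\sum_{j\ge1}x^{j^2}\le\frac{16^dx}{1-x}.
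\]
Therefore $P\le16^dx+Px\le(16^d+1)x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
M.~A. Arcones and E.~Gin\'e.
Limit theorems for U-processes.
\emph{Ann. Probab.}, 21:1494--1542, 1993.

\bibitem{BaiHsing}
Z.~Bai and T.~Hsing.
The broken sample problem.
\emph{Probab. Theory Related Fields}, 131:528--552, 2005.

\bibitem{BBSSS}
F.~Beier, H.~Bi, C.~Sarrazin, B.~Schmitzer, and G.~Steidl.
Transfer operators from batches of unpaired points via entropic transport kernels.
\emph{Inf. Inference}, 14(2), 2025. arXiv:2402.08425.

\bibitem{BSS}
H.~Bi, B.~Schmitzer, and T.~D. Stier.
Density estimation from batched broken random samples.
arXiv:2602.09833, 2026.

\bibitem{DFG}
M.~H. DeGroot, P.~I. Feder, and P.~K. Goel.
Matchmaking.
\emph{Ann. Math. Statist.}, 42:578--593, 1971.

\bibitem{GLZ}
E.~Gin\'e, R.~Lata{\l}a, and J.~Zinn.
Exponential and moment inequalities for U-statistics.
In \emph{High Dimensional Probability II}, pages 13--38. Birkh\"auser, 2000.

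\bibitem{GS}
Y.~Golubev and V.~Spokoiny.
Exponential bounds for minimum contrast estimators.
\emph{Electron. J. Stat.}, 3:712--746, 2009. arXiv:0901.0655.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JWX}
S.~Jiao, Y.~Wu, and J.~Xu.
The broken sample problem revisited: Proof of a conjecture by Bai-Hsing and high-dimensional
extensions. arXiv:2503.14619, 2025.

\bibitem{RV}
M.~Rudelson and R.~Vershynin.
Hanson-Wright inequality and sub-gaussian concentration.
\emph{Electron. Commun. Probab.}, 18(82):1--9, 2013.

\bibitem{vdVW}
A.~W. van der Vaart and J.~A. Wellner.
\emph{Weak Convergence and Empirical Processes}.
Springer, 1996.

\end{thebibliography}
\end{document}
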